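\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hdim}{\operatorname{Hdim}}
\newcommand{\nue}{\operatorname{NUE}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniquely ergodic directions in $\hh(2)$]{An elementary proof that non-uniquely ergodic directions in $\hh(2)$ typically have dimension $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya and Chaika proved that on almost every translation surface in $\hh(2)$ the non-uniquely ergodic directions form a set of Hausdorff dimension $1/2$. We give a short proof, which works on one surface at a time under an explicit Diophantine condition. It needs no Rauzy induction, no slicing theorem and no equidistribution estimate.
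\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{translation surface} $(X,\om)$ consists of a compact Riemann surface $X$ and a nonzero holomorphic one-form $\om$. The form makes $X$ a flat surface with cone points at the zeros, and in each direction there is an area-preserving straight line flow. Let $\nue(\om)$ be the set of $\theta\in[0,2\pi)$ for which the vertical flow of $e^{i\theta}\om$ is not uniquely ergodic. Kerckhoff, Masur and Smillie \cite{KMS} proved that this set always has measure zero, and Masur sharpened their result.

\begin{theorem*}[{\cite[Main Theorem]{Mhdim}}]
Every translation surface satisfies $\Hdim(\nue(\om))\le\frac12$.
\end{theorem*}

Masur and Smillie \cite{MS} showed that in genus at least two this dimension equals a positive constant almost everywhere on each component of a stratum. The constant was first determined for $\hh(2)$, the stratum of unit area genus two surfaces with a single zero, with its Masur--Veech measure $\mu_{MV}$. We give a new proof of that result.

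\begin{thm}[Athreya--Chaika \cite{AC}]\label{thm:main}
$\Hdim(\nue(\om))=\frac12$ for $\mu_{MV}$-almost every $\om\in\hh(2)$.
\end{thm}

As in \cite{AC}, the upper bound is Masur's theorem, and the task is to prove the lower bound. We obtain it on an explicit set of surfaces. In $\hh(2)$ every saddle connection is a closed curve. Call $\om$ \emph{Diophantine} if there are $\gamma,\kappa>0$ such that
\begin{equation}\label{eq:dio}
|v\times w|\ \ge\ \gamma\,(|v|\,|w|)^{-\kappa}
\end{equation}
whenever $v,w$ are the holonomy vectors of two saddle connections with linearly independent homology classes. An \emph{L-decomposition} cuts $\om$ into a parallelogram and two cylinders, as in Figure~\ref{fig:L}.

\begin{thm}\label{thm:dio}
If $\om\in\hh(2)$ is Diophantine and has an L-decomposition, then the directions in which area is not ergodic form a set of Hausdorff dimension at least $\frac12$.
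\end{thm}

Both hypotheses hold almost everywhere (Lemma~\ref{lem:typical}), and they can be checked in examples (Remark~\ref{rem:example}).

\begin{rem}
The proof in \cite{AC} builds a large set of non-uniquely ergodic $4$-interval exchanges by Rauzy induction, and passes to directions on a surface through a slicing theorem. Chaika and Masur \cite{ChaikaMasur} extended that method to hyperelliptic components. Recently Wei \cite{Wei1,Wei2} treated $\hh(1,1)$ and further components using effective equidistribution. Gottlieb Fenves \cite{GF} treated all components of all strata using the spectral gap of the $SL_2(\R)$ action. These later theorems cover strata that our argument does not address.

Our approach is closest to the work of Cheung \cite{Cheung} on two identical tori glued along a slit. From it we take the plan of growing a tree of decompositions under a Diophantine hypothesis, with lengths raised to a power close to $1$ at each step. The criterion for non-ergodicity, by a chain of cylinders each disjoint from the next, is due to Masur and Smillie \cite[Theorem 2.1]{MS}. The description of a surface in $\hh(2)$ as a slit torus and a cylinder is McMullen's \cite{McM}, and Cheung and Masur \cite{CheungMasur} used such splittings to find non-ergodic directions in genus two. Our alternation between two tori is a geometric counterpart of the alternation between the two sides of the Rauzy graph in \cite{AC}. Wei and Yang \cite{WY} grow a tree of splittings on eigenforms in $\hh(1,1)$, and their use of three twist parameters resembles the second case of Proposition~\ref{prop:count} below. What we add is the twist formula \eqref{eq:move} and its use to show that \emph{every} vertex of the tree has enough children, so that no exceptional set has to be tracked.
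\end{rem}

\subsection{Outline of proof}
Removing one cylinder of an L-decomposition leaves a slit torus. A fraction $p/q$ close to a certain number $\xi$, the \emph{twist}, gives a new cylinder in this torus and so a new L-decomposition. The area of the parallelogram is multiplied by $|p-q\xi|$ (Section~\ref{sec:background}). At scale $Q$ there are about $Q$ useful fractions, and they multiply lengths by about $Q$. The directions they give are separated by about the inverse square of the length. Iterating gives a Cantor set of dimension nearly $\frac12$ (Section~\ref{sec:abstract}).

The limiting directions are non-ergodic if the parallelograms have summable areas. If $\xi$ is not tiny, the area can be decreased by a fixed factor. If $\xi$ is tiny, a second difference shows that $\xi$ can be increased by a power of $Q$ (Section~\ref{sec:paths}). By \eqref{eq:dio} the latter can happen only boundedly many times in a row (Section~\ref{sec:verify}). Section~\ref{sec:bounds} deduces Theorem~\ref{thm:main}.

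\section{Background material}\label{sec:background}

\subsection{The space and our notation}
The periods of a basis of $H_1(X;\Z)\cong\Z^4$ are local coordinates on the space of genus two surfaces with one zero. A subset of $\hh(2)$ is $\mu_{MV}$-null exactly when the cone over it is Lebesgue null in these coordinates. The stratum $\hh(2)$ is connected \cite{KZ}, and $SL_2(\R)$ acts ergodically on it \cite{Masur82,Veech}.

We use the same letter for a saddle connection and its holonomy vector. We write $v\times w=\det(v,w)$, and $\|t\|$ for the distance from $t\in\R$ to $\Z$. Directions are points of $\R P^1$, with the metric
\[
d(v,w)=|\sin\angle(v,w)|=\frac{|v\times w|}{|v|\,|w|}.
\]
This metric is comparable to the angle, so it gives the same Hausdorff dimension.

\subsection{L-decompositions}
An \emph{L-decomposition} $\LL=(C,P,D)$ presents $\om\in\hh(2)$ as the union of a parallelogram $P$ with sides $a,b$ and two cylinders $C,D$. The two $a$-sides of $P$ are the boundary circles of $C$, and the two $b$-sides are the boundary circles of $D$. The signs of $a$ and $b$ may be chosen freely.

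\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(1,0)--(3,0.4)--(3,1.4)--(1,1)--(1.5,2.4)--(0.5,2.4)--(0,1)--cycle;
\draw[dashed] (0,1)--(1,1)--(1,0);
\node at (0.5,0.5) {$P$}; \node at (0.75,1.7) {$C$}; \node at (2,0.7) {$D$};
\node[below] at (0.5,0) {$a$}; \node[above] at (1,2.4) {$a$};
\node[left] at (0,0.5) {$b$}; \node[right] at (3,0.9) {$b$};
\node[left] at (0.25,1.75) {$u$}; \node[right] at (1.28,1.8) {$u$};
\node[below] at (2,0.2) {$z$}; \node[above] at (2.1,1.22) {$z$};
\end{tikzpicture}
\caption{An L-decomposition. Sides with the same label are glued.}\label{fig:L}
\end{figure}

Let $u$ and $z$ be saddle connections crossing $C$ and $D$. Cutting along them gives a cell structure with one vertex, which shows that $a,b,u,z$ generate $H_1(X;\Z)$ and hence form a basis. Put
\[
\eps=\area(P)=|a\times b|<1,\qquad \xi=\left\|\frac{b\times u}{b\times a}\right\|\in\left[0,\tfrac12\right].
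\]
The vector $u$ is determined up to sign and multiples of $a$, so the \emph{twist} $\xi$ depends only on $\LL$.

Orient $u$ so that it points to the same side of $a$ as $b$ does. If we remove $D$ and glue the $b$-sides of $P$ together, we get the torus
\[
T=\R^2/\Lambda,\qquad \Lambda=\Z a+\Z(b+u),
\]
in which $b$ is an embedded slit. After adding a multiple of $a$ to $u$, and changing the sign of $a$ if necessary, we have
\begin{equation}\label{eq:basis}
b+u=\rho b-\xi a,\qquad\text{where}\quad \rho=\frac{\area(T)}{\eps}\in\left(1,\frac1\eps\right).
\end{equation}
We always make such a choice.

\begin{lem}\label{lem:move}
Let $p,q$ be coprime positive integers such that $\alpha=p-q\xi$ satisfies $0<|\alpha|\le1$, and let
\[
c=pa+q(b+u)=q\rho b+\alpha a .
\]
Then $\om$ has an L-decomposition $\LL'=(D,P',D')$ with sides $a'=b$ and $b'=c$. It satisfies $\area(D')\ge\area(C)$ and
\begin{equation}\label{eq:move}
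\eps'=|\alpha|\,\eps,\qquad \xi'=\left\|\zeta+\frac{Kq}{\alpha}\right\|,
\end{equation}
where $\zeta,K$ do not depend on $p,q$, and $|K|=\area(T)\area(D)/\eps^2$.
\end{lem}

We call $\LL'$ a \emph{successor} of $\LL$.

\begin{proof}
Since $c$ is primitive in $\Lambda$, the lines on $T$ parallel to $c$ are closed with holonomy $c$. As $0<|b\times c|=|\alpha|\eps<\area(T)$, the slit is transverse to these lines and meets each at most once. The lines that meet it fill a parallelogram $P'$ with sides $b,c$. The remaining lines fill a cylinder $D'$ of area $\area(T)-|\alpha|\eps\ge\area(C)$. Inserting $D$ back into the slit gives $\LL'$. Its first cylinder $D$ is crossed by $z$, so $\xi'$ is the distance to $\Z$ of
\[
\frac{c\times z}{c\times b}=\frac{a\times z}{a\times b}+\frac{\rho\,(b\times z)}{a\times b}\cdot\frac q\alpha .
\]
This defines $\zeta$ and $K$, and $|b\times z|=\area(D)$ gives the value of $|K|$.
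\end{proof}

\section{Abstract setup}\label{sec:abstract}

Fix $0<\sigma\le\frac1{10}$. Given $R>1$, define scales
\[
R_j=R^{(1+\sigma)^j},\qquad Q_j=R_j^{\sigma}=R_{j+1}/R_j,\qquad\text{so that}\quad Q_{j+1}=Q_j^{1+\sigma}.
\]
The following is a case of the mass distribution principle.

\begin{prop}\label{prop:abstract}
Suppose that a direction is assigned to each infinite path from the root of a locally finite tree, and that for some $\delta>0$ and all $j\ge0$:
\begin{enumerate}
\item every vertex at depth $j$ has at least $Q_j^{1-\sigma}$ children;
\item paths through different vertices at depth $j$ have directions at distance at least $\delta R_j^{-2-4\sigma}$.
\end{enumerate}
Then these directions form a set of Hausdorff dimension at least
\[
s(\sigma)=\frac{1-\sigma}{(1+\sigma)(2+4\sigma)}.
\]
\end{prop}

\begin{proof}
Put a probability measure on paths by dividing the mass of each vertex equally among its children. A vertex at depth $j$ has mass at most $(R/R_j)^{1-\sigma}$. Given an arc $U$ of small diameter $r>0$, choose $j$ with
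\[
\delta R_{j+1}^{-2-4\sigma}\le r<\delta R_j^{-2-4\sigma}.
\]
All paths with direction in $U$ pass through one vertex at depth $j$, whose mass is $O(R_j^{\sigma-1})=O(r^{s(\sigma)})$. So for any cover of our set by small arcs, the sum of $r^{s(\sigma)}$ over the arcs is bounded below by a positive constant.
\end{proof}

\section{The paths we follow}\label{sec:paths}

Fix $A>0$. Call an L-decomposition \emph{$Q$-admissible} if
\[
|a|\le|b|,\qquad \area(C),\ \area(D)\ge A,\qquad \eps\ge Q^{-\sigma}.
\]

\subsection{Number of successors}

\begin{prop}\label{prop:count}
Let $Q$ be large enough in terms of $\sigma$ and $A$. Every $Q$-admissible $\LL$ has at least $Q^{1-\sigma}$ successors that are $Q^{1+\sigma}$-admissible and satisfy:
\begin{enumerate}
\item[(i)] $Q\le|c|/|b|\le Q^{1+2\sigma}$;
\item[(ii)] $\eps'\le\eps$, and either $\eps'\le\frac34\eps$ or $\xi'\ge Q^\sigma\xi$;
\item[(iii)] $|c\times c^*|\ge A$ for the vectors $c,c^*$ of any two of these successors.
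\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find $Q^{1-\sigma}$ coprime pairs $(p,q)$ of positive integers that satisfy (ii) and
\[
2Q\le q\le4Q,\qquad Q^{-\sigma^2}\le|\alpha|\le1 .
\]
Indeed, (i) then follows from $c=q\rho b+\alpha a$, since $1<\rho<Q^\sigma$ and $|a|\le|b|$. Admissibility follows from (i) and Lemma~\ref{lem:move}, since $\eps'\ge Q^{-\sigma^2-\sigma}$. Different pairs give non-parallel vectors of $\Lambda$, which has covolume at least $A$, and this is (iii).

\smallskip
\emph{Case 1: $\xi\ge\frac1{8Q}$.} For each prime $q\in[2Q,4Q]$, let $p$ be a positive integer nearest to $q\xi$. Since $\frac14\le q\xi\le\frac q2$, we have $|\alpha|\le\frac34$ and $1\le p<q$. So $p$ and $q$ are coprime and $\eps'\le\frac34\eps$.

Discard the pairs with $|\alpha|<Q^{-\sigma^2}$. Their fractions $p/q$ lie in an interval of length $Q^{-1-\sigma^2}$ and are at least $1/(16Q^2)$ apart, so there are at most $16Q^{1-\sigma^2}+1$ of them. By the prime number theorem we started with at least $Q/\log Q$ pairs. Hence at least $Q^{1-\sigma}$ remain.

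\smallskip
\emph{Case 2: $\xi<\frac1{8Q}$.} Take $p=1$ and any integer $q\in[2Q,4Q]$. Then $\frac12<\alpha\le1$, so $\eps'\le\eps$. By \eqref{eq:move} we have $\xi'=\|f(q)\|$, where
\[
f(x)=\zeta+\frac{Kx}{1-x\xi},\qquad f''(x)=\frac{2K\xi}{(1-x\xi)^3},\qquad A^2\le|K|\le Q^{2\sigma}.
\]
Let $h=\lceil Q^\sigma\rceil$, and consider a triple of integers $q,q+h,q+2h$ in $[2Q,4Q]$. The second difference
\[
\Delta=f(q)-2f(q+h)+f(q+2h)
\]
equals $h^2f''(x)$ for some $x\in[2Q,4Q]$. Therefore
\[
4Q^\sigma\xi\ \le\ 2A^2Q^{2\sigma}\xi\ \le\ |\Delta|\ \le\ 64\,Q^{4\sigma}\xi\ \le\ \tfrac12 .
\]
So $\|\Delta\|=|\Delta|\ge4Q^\sigma\xi$, and $\|f\|\ge Q^\sigma\xi$ at some member of the triple. There are at least $Q$ triples, and each integer lies in at most three. Hence $\xi'\ge Q^\sigma\xi$ for at least $Q/3\ge Q^{1-\sigma}$ values of $q$.
\end{proof}

\subsection{Non-unique ergodicity}

Consider a sequence $\LL_j=(C_j,P_j,D_j)$ in which each term is a successor of the one before. Its data are written $a_j,b_j,u_j,\eps_j,\xi_j$. Thus $C_{j+1}=D_j$ and $a_{j+1}=\pm b_j$. We include a proof of the Masur--Smillie criterion in this setting.

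\begin{lem}\label{lem:nue}
Suppose that $\sum\eps_j<\infty$, that all the cylinders have area at least $A$, and that $|b_{j+1}|\ge2|b_j|$ for all $j$. Then the directions of the $b_j$ converge to a direction $\theta$ with
\begin{equation}\label{eq:angle}
d(\theta,b_j)\le\frac{2}{|b_j|\,|b_{j+1}|},
\end{equation}
and area is not ergodic for the flow $\phi_t$ in direction $\theta$. In particular, this flow is not uniquely ergodic.
\end{lem}

\begin{proof}
We have $d(b_j,b_{j+1})=\eps_{j+1}/(|b_j|\,|b_{j+1}|)$. Summing gives convergence and \eqref{eq:angle}.

Up to null sets, $D_j\cup P_{j+1}$ and $D_{j+2}\cup P_{j+2}$ both equal the complement of $D_{j+1}$. Hence $\area(D_j\triangle D_{j+2})\le\eps_{j+1}+\eps_{j+2}$. So the indicator functions of $D_0,D_2,D_4,\dots$ converge in $L^1$ to that of a set $E$, with $A\le\area(E)\le1-A$.

An orbit enters or leaves $D_j$ only by crossing one of two saddle connections with holonomy $b_j$. So for fixed $t$,
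\[
\area(D_j\triangle\phi_tD_j)\le2|t|\,|b_j|\,d(\theta,b_j)\le\frac{4|t|}{|b_{j+1}|}\longrightarrow0 .
\]
Thus $\phi_tE=E$ up to a null set. The normalized restrictions of area to $E$ and to its complement are distinct invariant probability measures.
\end{proof}

\section{Verifying the assumptions of Proposition \ref{prop:abstract}}\label{sec:verify}

Let $\om$ be as in Theorem~\ref{thm:dio}, with an L-decomposition $\LL_0$. Exchanging the two cylinders if necessary, assume $|a_0|\le|b_0|$. Let $A$ be the smaller of their areas. Choose $R$ so large that Proposition~\ref{prop:count} holds for all $Q\ge Q_0$, that $\LL_0$ is $Q_0$-admissible, and that $Q_0^{\sigma-1}\le A/8$.

Grow a tree from $\LL_0$. The children of a vertex at depth $j$ are the successors given by Proposition~\ref{prop:count} with $Q=Q_j$. Vertices at depth $j$ are then $Q_j$-admissible, so the construction continues forever and Condition (1) of Proposition~\ref{prop:abstract} holds. By (i), along every path
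\begin{equation}\label{eq:length}
|b_j|\le|b_0|\,R_j^{1+2\sigma}.
\end{equation}

\begin{lem}\label{lem:sum}
Along every path, $\sum\eps_j<\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:basis}, $|u_j|\le Q_j^\sigma|b_j|$. By \eqref{eq:length} and $R_j=Q_j^{1/\sigma}$, both $|b_j|$ and $|u_j|$ are therefore bounded by a fixed power of $Q_j$. These two saddle connections are independent in homology, so \eqref{eq:dio} gives a constant $M>0$ such that
\[
\xi_j\ge\xi_j\eps_j=|b_j\times u_j|\ge Q_j^{-M}\qquad\text{for all }j.
\]
Fix an integer $m\ge M/\sigma$. If the second alternative in (ii) held at all $m$ steps from $\LL_j$ to $\LL_{j+m}$, we would get $\xi_{j+m}\ge Q_j^{m\sigma}\xi_j\ge1$, which is impossible. So the first alternative holds at one of these steps. As $\eps_j$ never increases, $\eps_{j+m}\le\frac34\eps_j$ for all $j$.
\end{proof}

Lemma~\ref{lem:nue} now assigns to each path a direction in which area is not ergodic.

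\begin{lem}\label{lem:sep}
These directions satisfy Condition (2) of Proposition~\ref{prop:abstract}.
\end{lem}

\begin{proof}
Take two paths, with directions $\theta$ and $\theta^*$, that first differ at depth $j+1$. Let $c$ and $c^*$ be their vectors $b_{j+1}$. By (iii), $d(c,c^*)\ge A/(|c|\,|c^*|)$. By (i), $|c^*|\le Q_j^{2\sigma}|c|$. So \eqref{eq:angle} and (i) give
\[
d(\theta,c)\le\frac{2}{Q_{j+1}|c|^2}\le\frac{2Q_j^{\sigma-1}}{|c|\,|c^*|}\le\frac{A}{4|c|\,|c^*|},
\]
and the same bound holds for $d(\theta^*,c^*)$. Using \eqref{eq:length}, we conclude that
\[
d(\theta,\theta^*)\ge\frac{A}{2|c|\,|c^*|}\ge\frac{A}{2|b_0|^2}\,R_k^{-2-4\sigma}\qquad\text{for every }k\ge j+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dio}]
By Proposition~\ref{prop:abstract}, the non-ergodic directions have dimension at least $s(\sigma)$. This holds for every $\sigma\in(0,\frac1{10}]$, and $s(\sigma)\to\frac12$ as $\sigma\to0$.
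\end{proof}

\section{Bounds for Hausdorff dimension}\label{sec:bounds}

\subsection{A technical lemma}

\begin{lem}\label{lem:typical}
Almost every $\om\in\hh(2)$ is Diophantine and has an L-decomposition.
\end{lem}

\begin{proof}
The surfaces with an L-decomposition form a nonempty $SL_2(\R)$-invariant set. It is open because $a,b,u,z$ are period coordinates. By ergodicity it has full measure.

The Diophantine condition is invariant under scaling, so we may work with Lebesgue measure on a bounded set of period coordinates $v_i=(x_i,y_i)$, $1\le i\le4$. For $0\ne N=(N_{ik})_{i<k}\in\Z^6$ let
\[
F_N=\sum_{i<k}N_{ik}\,v_i\times v_k .
\]
The set where $|F_N|<t^2$ has measure $O(t)$, uniformly in $N$. To see this, relabel so that $N_{12}\ne0$. Then $F_N$ is an affine function of $x_1$ with slope $\ell=N_{12}y_2+N_{13}y_3+N_{14}y_4$. When the other coordinates are fixed, the condition $|\ell|<t$ confines $y_2$ to an interval of length at most $2t$. Where $|\ell|\ge t$, the condition $|F_N|<t^2$ confines $x_1$ to such an interval.

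In particular, almost surely no $F_N$ vanishes. Taking $t=|N|^{-7}$ and applying the Borel--Cantelli lemma, we find at almost every point a constant $\gamma_0>0$ with
\begin{equation}\label{eq:forms}
|F_N|\ge\gamma_0|N|^{-14}\qquad\text{for all }N\ne0 .
\end{equation}

Fix such a surface. The coordinates of a closed curve in our homology basis are its integrals against four smooth closed one-forms. These may be chosen to vanish near the cone point, and are then bounded in the flat metric. So saddle connections $v,w$ have coordinate vectors $m,n\in\Z^4$ of sizes $O(|v|)$ and $O(|w|)$. If $m$ and $n$ are independent, then $v\times w=F_N$ for $N=m\wedge n\ne0$, and $|N|=O(|v|\,|w|)$. Now \eqref{eq:forms} gives \eqref{eq:dio}.
\end{proof}

\begin{rem}\label{rem:example}
If the six numbers $v_i\times v_k$ are algebraic and linearly independent over $\mathbb Q$, then Liouville's inequality gives \eqref{eq:forms} with some exponent in place of $14$, so the surface is Diophantine. For example, Theorem~\ref{thm:dio} applies, after scaling to unit area, to Figure~\ref{fig:L} with
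\[
a=(1,0),\quad b=(0,1),\quad u=(\sqrt2,\sqrt3),\quad z=(\sqrt5,\sqrt7).
\]
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma~\ref{lem:typical} and Theorem~\ref{thm:dio}, $\Hdim(\nue(\om))\ge\frac12$ for almost every $\om\in\hh(2)$. Masur's theorem, stated in the introduction, gives the opposite inequality for every $\om$.\qed

\begin{thebibliography}{99}

\bibitem{AC} J.~S.~Athreya and J.~Chaika, \textit{The Hausdorff dimension of non-uniquely ergodic directions in $H(2)$ is almost everywhere $1/2$}, Geom. Topol. 19 (2015), 3537--3563.

\bibitem{ChaikaMasur} J.~Chaika and H.~Masur, \textit{The set of non-uniquely ergodic $d$-IETs has Hausdorff codimension $1/2$}, Invent. Math. 222 (2020), 749--832.

\bibitem{Cheung} Y.~Cheung, \textit{Hausdorff dimension of the set of nonergodic directions}, with an appendix by M.~Boshernitzan, Ann. of Math. (2) 158 (2003), 661--678.

\bibitem{CheungMasur} Y.~Cheung and H.~Masur, \textit{Minimal non-ergodic directions on genus-2 translation surfaces}, Ergodic Theory Dynam. Systems 26 (2006), 341--351.

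\bibitem{GF} I.~Gottlieb Fenves, \textit{The Hausdorff dimension of nonergodic directions is $1/2$ on almost every translation surface}, arXiv:2612.25047.

\bibitem{KMS} S.~Kerckhoff, H.~Masur and J.~Smillie, \textit{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. (2) 124 (1986), 293--311.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \textit{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{Masur82} H.~Masur, \textit{Interval exchange transformations and measured foliations}, Ann. of Math. (2) 115 (1982), 169--200.

\bibitem{Mhdim} H.~Masur, \textit{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992), 387--442.

\bibitem{MS} H.~Masur and J.~Smillie, \textit{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. (2) 134 (1991), 455--543.

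\bibitem{McM} C.~T.~McMullen, \textit{Dynamics of $SL_2(\R)$ over moduli space in genus two}, Ann. of Math. (2) 165 (2007), 397--456.

\bibitem{Veech} W.~Veech, \textit{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. (2) 115 (1982), 201--242.

\bibitem{Wei1} Y.~Wei, \textit{Nonergodic directions and arbitrarily slow divergence for typical surfaces in $\hh_1(1,1)$}, arXiv:2612.03787.

\bibitem{Wei2} Y.~Wei, \textit{Hausdorff dimension of nonergodic directions in higher genus via effective equidistribution}, arXiv:2611.07833.

\bibitem{WY} Y.~Wei and P.~Yang, \textit{Hausdorff dimension of non-uniquely ergodic directions in eigenform loci}, arXiv:2607.24181.

\end{thebibliography}
\end{document}
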